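\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{lemmaA}{Lemma 3.1}
\newtheorem*{lemmaB}{Lemma 4.1}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{C})}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb{C})}

\begin{document}

\title[Toroidal Seifert fibered surgeries via base orbifolds]
{Toroidal Seifert fibered surgeries\\ on Montesinos knots via base orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ichihara and Jong that $0$-surgery on the trefoil is the only toroidal Seifert fibered surgery on a Montesinos knot.
The possible base orbifolds are ruled out by a dimension count and by a pair of opposite roots of the Alexander polynomial.
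\end{abstract}


\maketitle

\section{Introduction}

For a knot $K \subset S^3$ and $r \in \mathbb{Q}$, write $K(r)$ for the result of Dehn surgery on $K$ with slope $r$.
The surgery is \textit{toroidal} if $K(r)$ contains an incompressible torus, and \textit{Seifert fibered} if $K(r)$ has a Seifert fibration.
Together with reducible surgeries, these account for all non-hyperbolic surgeries on hyperbolic knots; see \cite{IJ} for background.

A surgery can be of both kinds at once.
Infinite families of examples on hyperbolic knots are due to Eudave-Mu\~noz \cite{EM} and, independently, to Gordon and Luecke.
In the opposite direction, Motegi \cite[Corollary 1.6]{Motegi} proved that a two-bridge knot with such a surgery is the trefoil.
Ichihara and Jong later treated Montesinos knots \cite{IJ} and alternating knots \cite{IJalt}.
The purpose of this paper is to give a simpler proof of the first of their results.

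\begin{theorem}[Ichihara--Jong]\label{thm:main}
Suppose that $K$ is a Montesinos knot and that $K(r)$ is both toroidal and Seifert fibered.
Then $K$ is the trefoil and $r=0$.
\end{theorem}

Here a \textit{Montesinos knot} is a knot formed by joining, in a cycle, rational tangles with slopes $R_1,\dots,R_l \in \mathbb{Q}$.
Its \textit{length} is the least possible $l$, so the non-trivial ones of length at most two are the two-bridge knots.
When $R_i = 1/q_i$ we obtain the \textit{pretzel knot} $P(q_1,\dots,q_l)$.
A knot is \textit{small} if its exterior contains no closed essential surface.

The proof in \cite{IJ} uses \cite{Oertel, Wu96, Wu11}, Motegi's result and \cite[Proposition 1]{IMS} to reduce the problem to the $0$-surgeries on a two-parameter family of pretzel knots and on two further knots.
Most of that paper is spent on these manifolds, by means of tangle isotopies, spherical braids, Kirby moves, and a proof that certain links in $S^2\times S^1$ are hyperbolic.
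We keep the three inputs \cite{Oertel, Wu96, Wu11}, but use neither \cite{Motegi} nor \cite{IMS}, and none of those $0$-surgeries has to be examined.
Instead we consider representations of the fundamental group of the base orbifold.

Section~3 shows that a base with many cone points has too many representations for $K$ to be small.
This principle is known: it rests on \cite{CS, CCGLS}, and for Seifert fillings it belongs to the work of Boyer, Gordon and Zhang \cite{BZ}, \cite[Theorem 1.7]{BGZ}.
Our observation is that it removes all the cases that are difficult in \cite{IJ}.
Section~4 treats the remaining base, a projective plane with two cone points.
There we use the relation between affine representations and roots of the Alexander polynomial found by Burde \cite{Burde} and de Rham \cite{deRham}.
For Alexander polynomial obstructions to Seifert fibered surgeries over the sphere, see Kadokami \cite{Kadokami}.

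\section{Proof of Theorem~\ref{thm:main}}

Let $S^2(a_1,\dots,a_n)$ and $P^2(a_1,\dots,a_n)$ denote the sphere and the projective plane with cone points of orders $a_i \ge 2$.
Their orbifold fundamental groups are, respectively,
\[
\langle x_1,\dots,x_n \mid x_i^{a_i},\ x_1\cdots x_n \rangle
\quad\text{and}\quad
\langle x_1,\dots,x_n,z \mid x_i^{a_i},\ x_1\cdots x_n z^2 \rangle .
\]
Throughout, $G$ is the knot group of $K$.
If $K(r)$ is Seifert fibered, we write $B$ for the base orbifold and $\Gamma$ for its orbifold fundamental group.
There are surjections $G \to \pi_1(K(r)) \to \Gamma$, and the second has cyclic kernel.

We deduce the theorem from two lemmas, whose proofs occupy Sections~3 and~4.

\begin{lemmaA}
No surgery on a small knot is Seifert fibered over a hyperbolic orbifold $S^2(a_1,\dots,a_n)$ with $n \ge 4$ or $P^2(a_1,\dots,a_n)$ with $n \ge 3$.
\end{lemmaA}

\begin{lemmaB}
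Let $K$ be a hyperbolic Montesinos knot of length at most three, and let $a,b \ge 2$ be coprime.
No toroidal surgery on $K$ is Seifert fibered over $P^2(a,b)$.
\end{lemmaB}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose any Seifert fibration of $K(r)$.
We begin by listing the possible bases, which is a standard exercise.

\begin{claim}\label{clm:base}
Unless $K$ is the trefoil and $r=0$, the orbifold $B$ is hyperbolic and is one of the following:
\begin{enumerate}
\item[{\rm (I)}] $S^2(a_1,\dots,a_n)$ with $n \ge 4$, or $P^2(a_1,\dots,a_n)$ with $n \ge 3$;
\item[{\rm (II)}] $P^2(a,b)$ with $a$ and $b$ coprime.
\end{enumerate}
\end{claim}

\begin{proof}
As a quotient of $G$, the group $\Gamma$ has cyclic abelianization.
Hence the surface underlying $B$ is $S^2$ or $P^2$.
Since $\pi_1(K(r))$ contains $\Z^2$, the group $\Gamma$ is infinite and $K(r)$ is irreducible.
In particular $B$ has at least three cone points in the first case and at least two in the second.

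Suppose that $B = S^2(a_1,a_2,a_3)$.
An incompressible torus in $K(r)$ is isotopic to a vertical or a horizontal one \cite[Proposition 1.11]{Hatcher}.
Every vertical torus bounds a solid torus, so there is a horizontal torus.
The Seifert fibers can be oriented coherently, so $K(r)$ is a torus bundle over the circle with periodic monodromy.
Thus $r=0$.
By Gabai \cite[Corollaries 8.3 and 8.19]{Gabai}, if $K(0)$ is a torus bundle then $K$ is a fibered knot of genus one.
Such a knot is the trefoil or the figure-eight knot \cite{GA}.
For the latter the monodromy has characteristic polynomial $t^2-3t+1$ and is not periodic.
So $K$ is the trefoil.

Every other $B$ is hyperbolic, except for $S^2(2,2,2,2)$ and $P^2(2,2)$, whose groups surject onto $(\Z/2)^2$.
Finally, if $B=P^2(a,b)$ and a prime $\ell$ divides both $a$ and $b$, then $\Gamma$ surjects onto $(\Z/\ell)^2$.
These surjections are impossible, and the claim follows.
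\end{proof}

Wu \cite{Wu96} proved that every non-trivial surgery on a Montesinos knot of length at least four is hyperbolic.
So $K$ has length at most three.
Such knots are small, by Hatcher and Thurston \cite[Theorem 1]{HT} for two-bridge knots and by Oertel \cite[Corollary 4]{Oertel} for length three.
Hence Lemma~\ref{lem:small} excludes (I), and $K$ is hyperbolic or a torus knot \cite{Thurston}.

If $K$ is hyperbolic, Lemma~\ref{lem:proj} excludes (II).
A surgery on a torus knot is either a connected sum of two lens spaces, which is not toroidal, or has a Seifert fibration over $S^2$ with at most three cone points \cite{Moser}.
So for a torus knot we may choose the fibration to be of neither type (I) nor type (II).
In both cases Claim~\ref{clm:base} gives the theorem.
\end{proof}

\section{On bases with many cone points}

We use the following result \cite[Proposition 2.4]{CCGLS}: if $K$ is small, then every component of the $\SL$-character variety of $G$ has dimension one.

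\begin{lemma}\label{lem:small}
No surgery on a small knot is Seifert fibered over a hyperbolic orbifold $S^2(a_1,\dots,a_n)$ with $n \ge 4$ or $P^2(a_1,\dots,a_n)$ with $n \ge 3$.
\end{lemma}

\begin{proof}
Suppose that $K(r)$ has such a base $B$.
A hyperbolic structure on $B$ gives a faithful representation
$\rho_0 \colon \Gamma \to \mathrm{Isom}(\mathbb{H}^2) \subset \PSL$.
It is irreducible, because $\Gamma$ is not solvable.
The conjugacy class $C_i$ of $\rho_0(x_i)$ in $\PSL$ is a variety of complex dimension two.
Put
\[
V = C_1 \times \dots \times C_n
\qquad\text{or}\qquad
V = C_1 \times \dots \times C_n \times \PSL
\]
according as the underlying surface is $S^2$ or $P^2$.
In either case $\dim V \ge 8$.

The word $x_1\cdots x_n$, respectively $x_1\cdots x_n z^2$, defines a morphism $V \to \PSL$.
Its fiber over the identity consists of representations of $\Gamma$ and contains $\rho_0$.
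Each component of this fiber has dimension at least $\dim V - 3 \ge 5$, and irreducibility of a representation is a Zariski open condition.
Composing with $G \to \Gamma$, we obtain a family of irreducible representations $G \to \PSL$ of dimension at least five.

They all lift to $\SL$, since $H^2(G;\Z/2)=0$.
So the irreducible representations $G \to \SL$ also form a set of dimension at least five.
Two of them have the same character only if they are conjugate \cite[Proposition 1.5.2]{CS}, and a conjugacy class has dimension three.
The character variety of $G$ therefore has dimension at least two, and $K$ is not small.
\end{proof}

\begin{remark}
For $B=P^2(a,b)$ the same count produces only a curve of characters, which does not contradict smallness.
As quoted in \cite[Section 8]{BGZ2}, Theorem 1.7 of \cite{BGZ} makes no exception for this base.
We do not rely on that statement, and treat $P^2(a,b)$ directly.
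\end{remark}

\section{On the projective plane with two cone points}

We write $\Delta_K(t)$ for the Alexander polynomial, and $\doteq$ for equality up to a factor $\pm t^k$.

\begin{lemma}\label{lem:proj}
Let $K$ be a hyperbolic Montesinos knot of length at most three, and let $a,b \ge 2$ be coprime.
No toroidal surgery on $K$ is Seifert fibered over $P^2(a,b)$.
\end{lemma}

\begin{proof}
Suppose that $K(r)$ is such a surgery, so that
$\Gamma = \langle x,y,z \mid x^a,\ y^b,\ xyz^2 \rangle$.
The first claim holds for an arbitrary knot.

\begin{claim}\label{clm:roots}
The numerator of $r$ is $\pm 4ab$, and there is $\zeta \in \C$ such that
\[
\zeta^{2ab}=1 \qquad\text{and}\qquad \Delta_K(\zeta)=\Delta_K(-\zeta)=0 .
\]
\end{claim}

\begin{proof}
Let $h$ be a regular fiber.
Since $K(r)$ is orientable, a lift of $z$ conjugates $h$ to $h^{-1}$.
So $H_1(K(r))$ has generators $h,x,y,z$ and relations
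\[
2h=0, \qquad ax=ih, \qquad by=jh, \qquad x+y+2z=kh
\]
for some integers $i,j,k$.
The relation matrix is triangular with determinant $4ab$, which proves the first assertion.

Call $c$ the \textit{multiplier} of the affine map $w \mapsto cw+d$ of $\C$.
Let $X$ be the rotation about $0$ with multiplier $\alpha = e^{2\pi\sqrt{-1}/a}$, and $Y$ the rotation about $1$ with multiplier $\beta = e^{2\pi\sqrt{-1}/b}$.
They do not commute.
As $\alpha\beta \ne 1$, the map $(XY)^{-1}$ is again a rotation.
It has two square roots $Z_\pm$, with multipliers $\pm\omega$, where $\omega^2 = (\alpha\beta)^{-1}$.
Sending $(x,y,z)$ to $(X,Y,Z_\pm)$ defines two homomorphisms
\[
\rho_\pm \colon G \to \Gamma \to \mathrm{Aff}(\C)
\]
with non-abelian image.

Let $\chi_\pm(g)$ be the multiplier of $\rho_\pm(g)$, let $\mu$ be a meridian, and put $\zeta = \chi_+(\mu)$.
Then $\zeta^{2ab}=1$, because $\alpha$, $\beta$ and $\omega$ are $2ab$-th roots of unity.
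The homomorphism $\chi_-/\chi_+$ maps $G$ onto $\{\pm1\}$, and $\mu$ generates $H_1(G)$.
Hence $\chi_-(\mu) = -\zeta$.

Now $\rho_\pm$ maps the commutator subgroup $G'$ non-trivially to the group $\C$ of translations, on which conjugation by $\rho_\pm(\mu)$ is multiplication by $\pm\zeta$.
This gives a non-zero $\Z[t^{\pm1}]$-linear map from the Alexander module $G'/G''$ to $\C$, with $t$ acting on $\C$ as $\pm\zeta$.
Since $\Delta_K(t)$ annihilates $G'/G''$, we get $\Delta_K(\pm\zeta)=0$.
\end{proof}

\begin{claim}\label{clm:2bridge}
The knot $K$ is not a two-bridge knot.
\end{claim}

\begin{proof}
Normalize $\Delta_K$ to lie in $\Z[t]$, and write $\Delta_K(t) = f_0(t^2) + t f_1(t^2)$.
By Claim~\ref{clm:roots}, $\zeta^2$ is a root of both $f_0$ and $f_1$.
So if $\Phi$ is the cyclotomic polynomial with root $\zeta^2$, then $\Phi(t^2)$ divides $\Delta_K(t)$.
Modulo $2$ we have $\Phi(t^2) \equiv \Phi(t)^2$, which is the square of a non-unit of $\mathbb{F}_2[t^{\pm1}]$.

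On the other hand, Murasugi \cite{Murasugi} (see also \cite[Corollary 5.3]{KP}) proved that the Alexander polynomial of a two-bridge knot is congruent modulo $2$, up to a power of $t$, to $(t^\lambda-1)/(t-1)$ for some odd $\lambda \ge 1$.
This polynomial has no repeated factor over $\mathbb{F}_2$.
\end{proof}

Thus $K$ has length three.
The toroidal surgeries on hyperbolic Montesinos knots of length three were classified by Wu \cite[Theorems 1.1 and 1.2]{Wu11}.
Item (2) of his list consists of the $2(p+q)$-surgeries on pretzel knots $P(2m,p,q)$ with $p$ and $q$ odd.
Up to sign, every other slope in the list is
\begin{itemize}
\item $0$, $4$, $12$ or $16$ (items 1, 3, 4, 10),
\item an odd integer or $37/2$ (items 5, 6, 9, 11, 12, 13), or
\item twice an odd integer (items 7, 8).
\end{itemize}
None of these has numerator $\pm 4ab$, since $4ab \ge 24$.
Therefore $K=P(2m,p,q)$ with $p,q$ odd and $|p+q| = 2ab$.

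Orient $K$.
The two strands in each odd column are parallel, and those in the even column are antiparallel.
Changing $|m|$ crossings of the even column turns $K$ into $P(0,p,q) = T(2,p) \,\#\, T(2,q)$.
At each step, the oriented smoothing of the changed crossing is the torus link $T(2,p+q)$, oriented as a closed $2$-braid.
Recall that $(1+t)\Delta_{T(2,k)}(t) \doteq 1-(-t)^k$.
The skein relation therefore gives
\[
(1+t)^2 \Delta_K(t) \doteq (1+t^p)(1+t^q) + (1-t^{p+q})\,f(t)
\]
for some $f \in \Z[t^{\pm1}]$.

Substitute $t=\tau$, where $\tau$ is $\zeta$ or $-\zeta$.
By Claim~\ref{clm:roots} we have $\Delta_K(\tau)=0$ and $\tau^{p+q}=1$.
It follows that $(1+\tau^p)(1+\tau^{-p})=0$, that is, $\tau^p=-1$.
So $\zeta^p = (-\zeta)^p = -1$, which is impossible because $p$ is odd.
This contradiction proves Lemma~\ref{lem:proj}.
\end{proof}

\begin{remark}
The $0$-surgeries studied in Sections 3 and 4 of \cite{IJ} are toroidal surgeries on small knots other than the trefoil, and they have infinite first homology.
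A Seifert manifold over $P^2(a,b)$ has first homology of order $4ab$.
Hence Claim~\ref{clm:base} and Lemma~\ref{lem:small} already show that these surgeries are not Seifert fibered.
\end{remark}

\end{document}
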